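\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ga}[1]{\mathbb{G}_{a(#1)}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}

\title{On good filtrations and Jordan blocks for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

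\begin{abstract}
We give a necessary and sufficient condition for a module, and in particular for a tensor product of induced and Weyl modules, to have a good filtration or to be tilting. It holds for every connected reductive group in every characteristic $p>0$, and is stated in terms of the Jordan blocks of certain graded nilpotent operators. For odd $p$, the good filtration dimension of a module is the integer nearest to the supremum of the centres of its blocks of size less than $p$. We deduce that a module has a good filtration as soon as one of its tensor powers has one and that, unless $p$ is small, good filtrations are detected on products of copies of $SL_2$.
\end{abstract}

\section{Introduction}

Let $G$ be a reductive group over an algebraically closed field of characteristic $p>0$. This article is about deciding whether a tensor product of $G$-modules, such as $\nabla(\lambda)\otimes\Delta(\mu)$, has a good filtration or is tilting. For $SL_2$, Martin found which of the modules $\nabla(a)\otimes\Delta(b)$ and $\nabla(a)\otimes\nabla(b)$ are tilting \cite{Martin,MartinII}, and Donkin and Martin decomposed the former \cite{DM}. Martin's proof is a recursion on $p$-adic digits, based on exact sequences which are special to rank one.

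Much less is known for general $G$. The good filtration dimension $\gfd$ of Friedlander and Parshall \cite{FPa} measures how far a module is from having a good filtration. It is subadditive on tensor products by Mathieu's theorem \cite{Mathieu}, and Parker computed it for Weyl modules of regular highest weight \cite{Parker}. Good filtrations are known to be preserved by restriction to various subgroups of type $A_1$ \cite{HM}. We are concerned with the opposite direction, in which a good filtration is deduced from the restrictions. The model is the detection of projectivity for Frobenius kernels on one-parameter subgroups, due to Suslin, Friedlander and Bendel \cite{SFB2} and Pevtsova \cite{Pevtsova}.

We attach a number $\delta_\pi(M)$ to a module $M$ and a graded infinitesimal one-parameter subgroup $\pi$ of $G$. It depends only on the restriction of $M$ to $\pi$. The main result, Theorem~\ref{main}, is the formula
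$$\gfd(M_1\otimes\cdots\otimes M_n)=\max_\pi\,\big(\delta_\pi(M_1)+\cdots+\delta_\pi(M_n)\big),$$
where $\pi$ is required to satisfy a semistability condition. There is no hypothesis on $p$ or on the modules. For odd $p$ the number $\delta_\pi(M)$ can be read, to within $1/p$, from the graded Jordan form of one operator on $M$. This gives a test for good filtrations by linear algebra.

For $SL_2$ a short calculation with this formula recovers Martin's theorem. In higher rank we do not obtain a closed condition on the digits of $\lambda$ and $\mu$. We do show, in Theorem~\ref{reduction}, that the question for an arbitrary module reduces to products of copies of $SL_2$. This holds for $GL_n$ when $p>n/2$, and for a simple group with Coxeter number $h$ when $p>4h$.

\subsection{Terminology}

We fix an algebraically closed field $k$ of characteristic $p>0$ and a connected reductive group $G$ over $k$ with simply connected derived group. Every connected reductive group is a central quotient of such a group, and inflation does not change the good filtration dimension. Let $T$ be a maximal torus, with character group $X(T)$. Modules are rational, and finite dimensional unless we say otherwise. Our general reference is \cite{Jantzen}.

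We write $\nabla(\lambda)$ and $\Delta(\lambda)$ for the induced and Weyl modules, $G_r$ for the $r^{\text{th}}$ Frobenius kernel and $M^{F^r}$ for the $r^{\text{th}}$ Frobenius twist of $M$. Choose a weight $\rho$ taking the value $1$ on each simple coroot, and let $\St_s=\nabla((p^s-1)\rho)$ be the Steinberg module.

For $M\neq0$, the number $\gfd(M)$ is the largest $d$ such that $\Ext^d_G(\Delta(\lambda),M)\neq0$ for some $\lambda$. It is also the least length of a resolution $0\to M\to M^0\to\cdots\to M^d\to0$ by modules with good filtrations \cite{FPa}. Thus $M$ is tilting exactly when $\gfd(M)=\gfd(M^*)=0$.

Let $\cT$ be the category of tilting modules. It is closed under duals and tensor products \cite{Donkin,Mathieu}. The contravariant duality $X\mapsto X^\tau$ commutes with tensor products and fixes every tilting module up to isomorphism. The homotopy category $K^b(\cT)$ is equivalent to the bounded derived category of $G$-modules. Each module is represented by a \emph{minimal} complex of tilting modules, that is, one whose differentials induce no isomorphism between non-zero direct summands (see \cite{Gruber}). If $M$ is represented by a complex of tilting modules lying in degrees at most $d$, then $\gfd(M)\leq d$.

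\subsection{Tilting Modules}

Our aim here is to show that the top term of a minimal complex gives a cohomology class which is not nilpotent on a suitable Frobenius kernel.

Let $Q$ be an indecomposable tilting module. Define $J_Q$ to be the class of morphisms $g$ of $\cT$ such that $1_Q$ does not factor through $g\otimes1_Z$ for any $Z\in\cT$. Ideals of this kind are studied by Coulembier, Etingof and Ostrik \cite{CEO}. Part 1 of the next lemma is a case of their results, and the simple functor in the proof of part 2 comes from the theory of Duflo involutions, for which see the appendix of \cite{CEO}.

\begin{lemma}\label{socle}
Let $Q$ be an indecomposable tilting module.
\begin{enumerate}
\item The class $J_Q$ is a tensor ideal. If $g,g'\notin J_Q$ then $g\otimes g'\notin J_Q$.
\item There is an endomorphism $u\notin J_Q$ of $Q$ such that $uf\in J_Q$ for every morphism $f:X\to Q$ of $\cT$ which is not a split epimorphism.
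\end{enumerate}
\end{lemma}

\begin{proof}
The class $J_Q$ is closed under addition because $\End_G(Q)$ is local. It is clearly closed under composing and tensoring with other morphisms. If $g,g'\notin J_Q$ then $1_{Q\otimes Q}$ factors through some $g\otimes g'\otimes1_Z$. Since $Q$ is a summand of $Q\otimes Q\otimes Q^*$, part 1 follows.

For part 2 put $\bT=\cT/J_Q$, and consider contravariant linear functors from $\cT$ to finite dimensional vector spaces. The simple ones are the functors $S_R$, with $R$ indecomposable, where $S_R(X)$ is $\Hom_G(X,R)$ modulo the maps which are not split epimorphisms. The functor $S_R$ is characterised by being one dimensional on $R$ and zero on all other indecomposables. It is therefore fixed by the duality $(\mathbb D\Phi)(X)=\Phi(X^\tau)^*$.

Let $\Phi(X)\subseteq\bT(X,k)$ consist of the classes of those maps which factor through some $Q\otimes Z$. Since $Q^*$ is a summand of $Q^*\otimes Q\otimes Q^*$, we have
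\begin{equation}\label{rep}
\bT(X,Q)\cong\bT(X\otimes Q^*,k)=\Phi(X\otimes Q^*).
\end{equation}
In particular $\Phi\neq0$. Suppose that $g:X\to k$ is not in $J_Q$. Then every element of $\Phi(X')$ can be written as $b\circ(g\otimes1_Z)\circ a$, for some $a:X'\to X\otimes Z$ and $b:Z\to k$. This equals $g\circ(1_X\otimes b)\circ a$. So every non-zero element of $\Phi$ generates $\Phi$, which means that $\Phi$ is simple.

Hence $\mathbb D\Phi\cong\Phi$. As $(Q^*)^\tau\cong Q^*$, it follows from \eqref{rep} that $\bT(-,Q)$ is self-dual too. It has $S_Q$ as a quotient, so there is an embedding $S_Q\to\bT(-,Q)$. Take $u$ to represent the image of the class of $1_Q$.
\end{proof}

\begin{lemma}\label{nonnilpotent}
Let $C$ be the minimal complex of a module $M$, and suppose that its last non-zero term is $C^d$ with $d\geq1$. Let $Q$ be an indecomposable summand of $C^d$, and let $z\in H^d(G,Q^*\otimes M)$ be the class of the inclusion $\eta:Q\to C[d]$. Then there is an $r\geq1$ such that, for every $N\geq1$, the restriction of $z^{\otimes N}$ to $G_r$ is non-zero.
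\end{lemma}

\begin{proof}
Put $\bT=\cT/J_Q$. The characters of the indecomposable tilting modules form a basis of the ring of Weyl group invariants in $\mathbb C[X(T)]$. Those belonging to modules which vanish in $\bT$ span an ideal $I$. By Lemma~\ref{socle}(1), no power of $\Ch(Q)$ lies in $I$. By the Nullstellensatz there is a point $\zeta\in\Hom(X(T),\mathbb C^\times)$ at which $I$ vanishes and $\Ch(Q)$ does not.

Choose $r\geq1$ so that $\zeta(\alpha)^{p^r}=1$ for every root $\alpha$ such that $\zeta(\alpha)$ has order a power of $p$. Up to a unit, the character of $\St_s^{F^r}$ is
$$\prod_{\alpha>0}\ \sum_{j=0}^{p^s-1}e^{-jp^r\alpha}.$$
By the choice of $r$, this is non-zero at $\zeta$ for every $s$.

Let $X$ be a complex of tilting modules representing $\St_s^{F^r}$. The Euler characteristic of $X\otimes Q$ is not in $I$, so over $\bT$ this complex is homotopy equivalent to a non-zero minimal complex. Let $Q'$ be an indecomposable summand of its last term, say in degree $d'$. Then $Q'$ is a summand of some $Z\otimes Q$. Also $Q$ is a summand of some $Z'\otimes Q'$, because $Q'\neq0$ in $\bT$. Hence $J_{Q'}=J_Q$.

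Let $u$ and $u'$ be the endomorphisms of $Q$ and $Q'$ given by Lemma~\ref{socle}(2). By minimality, projection onto $Q$ followed by $u$ is a chain map $C[d]\to Q$ over $\bT$, and similarly for $Q'$. So in $K^b(\bT)$ the maps $u$ and $u'$ factor as
$$Q\xrightarrow{\ \eta\ }C[d]\longrightarrow Q,\qquad Q'\longrightarrow(X\otimes Q)[d']\longrightarrow Q'.$$
Since $u^{\otimes N}\otimes u'\neq0$ in $\bT$, we get $\eta^{\otimes N}\otimes1_X\neq0$. Writing $Y=(Q^*\otimes M)^{\otimes N}$, this says that for every $s$ the class $z^{\otimes N}$ has non-zero image in
\begin{equation}\label{target}
H^{Nd}\big(G,\,Y\otimes(\St_s^*\otimes\St_s)^{F^r}\big).
\end{equation}

Suppose now that $z^{\otimes N}$ vanishes in $H^{Nd}(G_r,Y)=H^{Nd}(G,Y\otimes k[G]^{F^r})$. Then it vanishes in $H^{Nd}(G,Y\otimes W^{F^r})$ for some finite dimensional submodule $W$ of $k[G]$ containing the constants. For large $s$, adding $(p^s-1)\rho$ to any weight of $(W/k)^*$ gives a dominant weight, so that $(W/k)^*\otimes\St_s$ has a good filtration. Then $\Ext^1_G(W/k,\St_s^*\otimes\St_s)=0$, and the map $k\to\St_s^*\otimes\St_s$ extends to $W$. It follows that $z^{\otimes N}$ vanishes in \eqref{target}, a contradiction.
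\end{proof}

\section{Main Theorem}

The statement requires some notation for Jordan blocks. Let $\Lambda=k[\theta]/(\theta^p)$, with $\theta$ in degree $2/p$. A finite dimensional $\mathbb Q$-graded $\Lambda$-module $X$ is a direct sum of graded Jordan blocks. Call a block \emph{short} if its dimension is less than $p$, and define its \emph{centre} to be the mean of the degrees which occur in it. Put
$$t(X)=\text{the largest centre of a short block of }X,$$
with $t(X)=-\infty$ if $X$ is free.

Let $\Ga r=\Spec k[x]/(x^{p^r})$ be the $r^{\text{th}}$ Frobenius kernel of the additive group, where $r\geq1$. Its distribution algebra has a basis $\partial_j$, $0\leq j<p^r$, dual to the powers of $x$. We have $\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}$, and $\partial_j$ acts on a tensor product as $\sum_i\partial_i\otimes\partial_{j-i}$. We give $\partial_j$ the degree $2j/p^r$, and we regard graded $\Ga r$-modules as graded $\Lambda$-modules by setting
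$$\theta=\partial_{p^{r-1}}.$$
Put $\varepsilon=1/p$ if $p$ is odd, and $\varepsilon=2^{r-1}$ if $p=2$. An inequality $|a-b|\leq\varepsilon$ is understood to allow $a=b=-\infty$.

\begin{lemma}\label{blocks}
The function $t$ has the following properties.
\begin{enumerate}
\item If $0\to X'\to X\to X''\to0$ is an exact sequence of graded $\Lambda$-modules, then
\begin{gather*}
t(X)\leq\max(t(X'),t(X'')),\\
t(X')\leq\max(t(X),t(X'')+1),\qquad t(X'')\leq\max(t(X),t(X')-1).
\end{gather*}
\item For graded $\Ga r$-modules $X$ and $Y$ we have $|t(X\otimes Y)-(t(X)+t(Y))|\leq\varepsilon$.
\item For graded $\Ga r$-modules the limit
$$\delta(X)=\lim_{N\to\infty}t(X^{\otimes N})/N$$
exists in $\mathbb R\cup\{-\infty\}$. It satisfies $|\delta(X)-t(X)|\leq\varepsilon$ and $\delta(X\otimes Y)=\delta(X)+\delta(Y)$. If $X$ is an extension of $X''$ by $X'$, then $\delta(X)\leq\max(\delta(X'),\delta(X''))$.
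\end{enumerate}
\end{lemma}

\begin{proof}
1.) If there is a non-zero graded map from one block to another, then the lowest and highest degrees of the target are at most those of the source. Hence $t(X)\leq a$ if and only if every graded map from $X$ to a block of centre greater than $a$ factors through a free module. This condition is closed under extensions in the stable category of graded $\Lambda$-modules, which gives the first inequality. Taking the syzygy of a short block raises its centre by $1$, so the other two follow by rotating the triangle.

2.) First let $\theta$ act on $Z=X\otimes Y$ by $\vartheta=\theta\otimes1+1\otimes\theta$, and call the resulting module $Z_\vartheta$. Up to a shift, each block is the restriction of an $SL_2$-module $\nabla(a)$ with $a\leq p-1$. The tensor product of two such modules is tilting. It is therefore a sum of modules $\nabla(b)$ with $b\leq p-2$ and modules which are free over $\Lambda$. It is free if either block is free, and has dimension prime to $p$ otherwise. Thus $t(Z_\vartheta)=t(X)+t(Y)$.

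The true action of $\theta$ is by $\vartheta+w$, where
$$w=\sum_{0<j<q}\partial_j\otimes\partial_{q-j},\qquad q=p^{r-1}.$$
If $i,j<q\leq i+j$ then $\partial_i\partial_j=0$. One of $i+j$ and $(q-i)+(q-j)$ is always at least $q$, so $w^2=0$.

Suppose that $p$ is odd. Let $E=k[e]/(e^2)$ be the block in degrees $0$ and $2/p$. The map $v\otimes1+v'\otimes e\mapsto v+wv'$ gives an exact sequence
$$0\longrightarrow Z_{\vartheta-w}\langle2/p\rangle\longrightarrow(Z\otimes E)_{\vartheta\otimes1+1\otimes e}\longrightarrow Z_{\vartheta+w}\longrightarrow0.$$
Here the first map is $v\mapsto wv\otimes1-v\otimes e$, and $\langle2/p\rangle$ raises degrees by $2/p$. By part 1,
$$t(Z_{\vartheta+w})\leq\max\big(t(Z_\vartheta)+1/p,\ t(Z_{\vartheta-w})+2/p-1\big).$$
The same holds with $w$ replaced by $-w$. Since $2/p-1<0$, the larger of the numbers $t(Z_{\vartheta\pm w})$ is at most $t(Z_\vartheta)+1/p$. Exchanging the roles of $\vartheta$ and $\vartheta+w$ gives $t(Z_\vartheta)\leq t(Z_{\vartheta+w})+1/p$.

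For $p=2$ we prove a graded version of \cite[Proposition~2.2]{FPe}. In this case $t$ is the top degree of the homology $H=\ker\theta/\im\theta$. We add the terms of $w$ one at a time. It is then enough to show that $t$ changes by at most $1$ when $\vartheta$ is replaced by $\vartheta+bc$, where $\vartheta,b,c$ are commuting homogeneous operators of positive degree and square zero, with $\deg bc=\deg\vartheta=1$.

Consider the differential $(v,v')\mapsto(\vartheta v+cv',\vartheta v')$ on $Z\oplus Z\langle-\deg b\rangle$. Its homology is an extension of $\ker(c|_H)\langle-\deg b\rangle$ by $H/cH$. As $c$ kills the top degree of $H$, the top degree of this homology lies between $t(Z_\vartheta)-1$ and $t(Z_\vartheta)$. Conjugation by $(v,v')\mapsto(v,v'+bv)$ replaces $\vartheta$ by $\vartheta+bc$ in the differential, and the claim follows.

3.) By part 2 the sequence $t(X^{\otimes N})+\varepsilon$ is subadditive and the sequence $t(X^{\otimes N})-\varepsilon$ is superadditive. So the limit exists and lies within $\varepsilon$ of $t(X)$. Additivity follows by applying part 2 to $X^{\otimes N}\otimes Y^{\otimes N}$. For the last statement, filter $X^{\otimes N}$ by modules $X'^{\otimes i}\otimes X''^{\otimes(N-i)}$ and use part 1.
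\end{proof}

A rational cocharacter $\gamma$ of $G$ is a formal quotient of a cocharacter by a positive integer. It gives a $\mathbb Q$-grading of every $G$-module, and in particular of $\Dist(G)$ under the adjoint action. A \emph{pair} $\pi=(\psi,\gamma)$ consists of a homomorphism $\psi:\Ga r\to G$, for some $r\geq1$, and a rational cocharacter $\gamma$ such that each $\psi(\partial_j)$ is homogeneous of degree $2j/p^r$. A pair makes each $G$-module $M$ into a graded $\Ga r$-module, and so defines numbers $t_\pi(M)$ and $\delta_\pi(M)$.

Call a character $\lambda$ of a parabolic subgroup $P$ \emph{dominant} if $\langle\lambda,\alpha^\vee\rangle\geq0$ for every root $\alpha$ of $P$, taken with respect to a maximal torus of $P$. We allow $P=G$. We say that $\pi$ is \emph{semistable} if
$$\langle\lambda,\gamma\rangle\geq0$$
whenever $P$ contains the images of $\psi$ and $\gamma$, and $\lambda$ is a dominant character of $P$. The trivial pair, with $\psi=1$ and $\gamma=0$, is semistable, and it has $\delta_\pi(M)=0$ for all $M\neq0$.

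\begin{theorem}\label{main}
For any non-zero $G$-modules $M_1,\ldots,M_n$ we have
$$\gfd(M_1\otimes\cdots\otimes M_n)=\max_\pi\,\sum_{i=1}^n\delta_\pi(M_i),$$
where $\pi$ runs over the semistable pairs. If $p$ is odd then, for any non-zero $G$-module $M$,
$$\Big|\gfd(M)-\sup_\pi t_\pi(M)\Big|\leq\frac1p.$$
\end{theorem}

\begin{corollary}\label{criteria}
Let $M$ and $N$ be non-zero $G$-modules.
\begin{enumerate}
\item Suppose that $p$ is odd. Then $M$ has a good filtration if and only if, at every semistable pair, all its short blocks have centre at most $1/p$. It is tilting if and only if all these centres lie in $[-1/p,1/p]$.
\item For $n\geq1$ we have $\gfd(M^{\otimes n})=n\gfd(M)$. In particular, if $M^{\otimes n}$ has a good filtration, or is tilting, then the same is true of $M$.
\item The module $M\otimes N$ is tilting if and only if
$$\delta_\pi(M)=-\delta_\pi(M^*)=-\delta_\pi(N)=\delta_\pi(N^*)$$
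for every semistable pair $\pi$ at which neither $M$ nor $N$ is free over $\Lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Dualising changes the sign of every centre, so parts 1 and 2 are immediate. For the same reason $\delta_\pi(X)+\delta_\pi(X^*)\geq0$ whenever $X$ is not free. By the theorem, $M\otimes N$ is tilting if and only if $\delta_\pi(M)+\delta_\pi(N)\leq0$ and $\delta_\pi(M^*)+\delta_\pi(N^*)\leq0$ for all semistable $\pi$. Part 3 follows by adding these inequalities.
\end{proof}

We illustrate the theorem with $G=SL_2$. Up to conjugacy, a non-trivial semistable pair has
$$\psi(x)=\begin{pmatrix}1&x^{p^{r-n}}\\0&1\end{pmatrix}$$
for some $1\leq n\leq r$, and places the weight $m$ in degree $m/p^n$. We call $n$ the \emph{level} of the pair. The operator $\theta$ is the divided power $e^{(p^{n-1})}$ of the raising operator.

The module $\Delta(m)$ has a basis $e^{(i)}v$, $0\leq i\leq m$, where $v$ has lowest weight. Write $m+1=lp^n+c$ with $0\leq c<p^n$. As a $\Ga r$-module, $\Delta(m)$ is the direct sum of the span of the first $lp^n$ basis vectors, which is free over $\Lambda$, and a copy of $\Delta(c-1)\langle l\rangle$. If $c=0$ the second summand is absent, and otherwise it is not free.

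The composition factors of $\Delta(c-1)$ are of the form $\bigotimes_{i<n}\nabla(a_i)^{F^i}$ with $a_i<p$. The $i^{\text{th}}$ tensor factor at level $n$ is a tilting module at level $n-i$. So $\delta_\pi\leq0$ on $\Delta(c-1)$ and on its dual, and hence $\delta_\pi=0$ on both. We conclude that $\Delta(m)$ and $\nabla(m)$ are free at level $n$ if $p^n$ divides $m+1$, and that otherwise
$$\delta_\pi(\Delta(m))=\lfloor m/p^n\rfloor=-\delta_\pi(\nabla(m)).$$
Therefore $\nabla(a)\otimes\Delta(b)$ is tilting if and only if $\lfloor a/p^n\rfloor=\lfloor b/p^n\rfloor$ for every $n\geq1$ such that $p^n$ divides neither $a+1$ nor $b+1$. This is a restatement of \cite[Theorem~2.1]{Martin}.

\subsection{Lemmas}

The first two lemmas give an upper bound for $\delta_\pi$. The remaining three are used to construct a pair at which the bound is attained.

\begin{lemma}\label{free}
Let $\Ga r$ act on an affine scheme $\Spec A$ of finite type over $k$ without fixing any $k$-point. Then $A$ is free over $\Lambda$. Moreover, every homomorphism $\psi:\Ga r\to G$ has image in the unipotent radical of a Borel subgroup.
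\end{lemma}

\begin{proof}
The algebra $A$ is a finite module over the subalgebra $A'$ of $p^r$-th powers, and $\theta$ is $A'$-linear. Let $I$ be the ideal of the orbit of a $k$-point. This orbit is $\Ga r/\Ga s$ for some $s<r$. Each $I^j/I^{j+1}$ is an equivariant sheaf on the orbit. It is therefore induced from $\Ga s$, and so is free over $\Lambda$. Thus $A/I^j$ is free, and $\ker\theta\subseteq\theta^{p-1}A+I^j$ for all $j$. By Krull's intersection theorem, the image of $\ker\theta$ in the finite $A'$-module $A/\theta^{p-1}A$ vanishes after localising at the given point. This holds at every point, so $\ker\theta=\theta^{p-1}A$ and $A$ is free.

Suppose that $\psi$ fixed no point of the flag variety. An infinitesimal group preserves every open set, so the \v Cech complex of the structure sheaf for a finite affine cover would be a bounded complex of free $\Lambda$-modules. Its cohomology is $k$, by Kempf's vanishing theorem. This is impossible, since $k$ has infinite injective dimension over $\Lambda$. So $\psi$ maps into a Borel subgroup. It remains to note that every homomorphism from $\Ga r$ to a torus is trivial.
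\end{proof}

\begin{lemma}\label{upper}
If $\pi$ is semistable then $\delta_\pi(M)\leq\gfd(M)$ for all $M\neq0$.
\end{lemma}

\begin{proof}
Let $R=\bigoplus_\lambda\nabla(\lambda)$ be the algebra of functions on the quotient of $G$ by a maximal unipotent subgroup. It is finitely generated \cite{Grosshans}. We claim that every homogeneous $f\in\nabla(\lambda)$ of positive degree vanishes at every $\psi$-fixed point of $\Spec R$.

Evaluation at such a point is a $\psi$-fixed vector $v\in\nabla(\lambda)^*$, which we may assume is non-zero. Evaluation is multiplicative on $\bigoplus_n\nabla(n\lambda)$, so the line $kv$ lies in the closed orbit of the highest weight line. Let $v_0$ be the homogeneous component of $v$ of lowest degree. It is $\psi$-fixed, because the $\psi(\partial_j)$ are homogeneous. The line $kv_0$ is a limit of $kv$ under $\gamma$, so it lies in the same orbit. Its stabiliser is a reduced parabolic subgroup $P$, since ample line bundles on flag varieties are very ample \cite[II.8.5]{Jantzen}. Now $P$ contains the images of $\psi$ and $\gamma$, and acts on $v_0$ by a dominant character. Semistability gives $\deg v_0\geq0$. Thus $v$ kills every element of positive degree, as claimed.

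Choose homogeneous generators $f_1,\ldots,f_l$ of $R$, each lying in some $\nabla(\lambda)$. The space $H=\ker(\theta|_R)/\theta^{p-1}R$ is a finite graded module over the algebra generated by the $f_i^{p^r}$. If $\deg f_i>0$, then $R[f_i^{-1}]$ is free over $\Lambda$ by the claim and Lemma~\ref{free}, so $f_i^{p^r}$ acts nilpotently on $H$. It follows that the degrees of $H$ are bounded above, say by $b$. The top vectors of the short blocks give a basis of $H$, so $t_\pi(\nabla(\lambda))\leq b$ for all $\lambda$.

By Lemma~\ref{blocks}(1) we obtain $t_\pi(X)\leq\gfd(X)+b$ for every $X\neq0$. In particular $t_\pi(M^{\otimes N})\leq N\gfd(M)+b$, and we let $N$ tend to infinity.
\end{proof}

Let $\psi:\Ga r\to G$ be any homomorphism. Call a rational cocharacter $\gamma$ \emph{admissible} for $\psi$ if, for each $j$, all homogeneous components of $\psi(\partial_j)$ have degree at least $2j/p^r$. Write $\gamma=\gamma_0/(mp^r)$ with $\gamma_0$ a cocharacter and $m$ a positive integer. Then admissibility says that
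$$\psi_0(x)=\lim_{y\to0}\gamma_0(y)\,\psi(y^{-2m}x)\,\gamma_0(y)^{-1}$$
exists. In that case $\psi_0$ is a homomorphism, and $\psi_0(\partial_j)$ is the component of $\psi(\partial_j)$ of degree $2j/p^r$. We call the pair $(\psi_0,\gamma)$ a \emph{limit} of $\psi$. The next proof follows Kempf's construction of optimal cocharacters \cite{Kempf}.

\begin{lemma}\label{optimal}
Every homomorphism $\psi:\Ga r\to G$ has a semistable limit.
\end{lemma}

\begin{proof}
Fix a rational inner product on the rational cocharacters of $T$ which is invariant under the Weyl group, and transport it to the other maximal tori by conjugation. For a maximal torus $T'$, admissibility of a rational cocharacter $\gamma$ of $T'$ is given by the inequalities
\begin{equation}\label{ineq}
\langle\mu,\gamma\rangle\geq2j/p^r\qquad\text{for all $j$ and all $T'$-weights $\mu$ occurring in $\psi(\partial_j)$}.
\end{equation}
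These define a rational polyhedron, which is non-empty for some $T'$ by Lemma~\ref{free}. As $\Dist(G_r)$ is finite dimensional, only finitely many polyhedra arise after conjugating $T'$ to $T$. The shortest vector of a non-empty rational polyhedron is rational. So there is an admissible $\gamma$ of least norm. We show that the limit $(\psi_0,\gamma)$ is semistable.

Let $P$ contain the images of $\psi_0$ and $\gamma$, and let $\lambda$ be a dominant character of $P$. Take a maximal torus $T'$ of $P$ containing the image of $\gamma$, and let $\lambda^\sharp$ be the rational cocharacter of $T'$ dual to $\lambda$. Every root of $P$, and hence every weight of $\Dist(P)$, is non-negative on $\lambda^\sharp$. The weights for which \eqref{ineq} is an equality are those of $\psi_0(\partial_j)\in\Dist(P)$. Therefore $\gamma+a\lambda^\sharp$ is admissible for all small rational $a>0$. Minimality of the norm gives $\langle\lambda,\gamma\rangle=(\lambda^\sharp,\gamma)\geq0$.
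\end{proof}

\begin{lemma}\label{lower}
Let $\pi=(\psi_0,\gamma)$ be a limit of $\psi$, let $X$ and $Y$ be $G$-modules, and let $a$ be the lowest degree of $X$. Suppose that $m>0$ is even and that some class in $\Ext^m_G(X,Y)$ has non-zero image in $\Ext^m_\Lambda(X,Y)$, where $\Lambda$ acts through $\psi$. Then $t_\pi(Y)\geq m+a-1$.
\end{lemma}

\begin{proof}
Write $\theta$ for the operator given by $\psi$, and $\theta_0$ for its component of degree $2/p$. The class is non-zero on some summand $\Lambda/(\theta^l)$ of $X$, with $0<l<p$. This summand has a periodic free resolution whose maps are alternately $\theta^l$ and $\theta^{p-l}$.

Represent the class by an exact sequence $0\to Y\to E_{m-1}\to\cdots\to E_0\to X\to0$ of $G$-modules, and lift the resolution to it one generator at a time. The maps in the sequence are graded, so a vector in the image which lies in degrees at least $b$ has a preimage in degrees at least $b$. Every two steps we apply $\theta$ a total of $p$ times, which raises the lower bound on degrees by $2$. We end with a vector $v\in Y$, lying in degrees at least $m+a$, such that $\theta^lv=0$ and $v\notin\theta^{p-l}Y$.

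Among such vectors choose $v$ so that its lowest component $v_0$ has the largest possible degree. Then $\theta_0^lv_0=0$. If $v_0=\theta_0^{p-l}v'$ with $v'$ homogeneous, then $v-\theta^{p-l}v'$ contradicts the choice of $v$. So $v_0\notin\theta_0^{p-l}Y$, and $v_0$ must have a non-zero component in a short block for $\theta_0$. The centre of this block is at least $\deg v_0-1$.
\end{proof}

All the definitions and lemmas above apply over an algebraically closed extension $K$ of $k$. We shall need to return from $K$ to $k$.

\begin{lemma}\label{special}
Let $\pi$ be a pair over $K$ which is defined over a finitely generated $k$-subalgebra $A\subseteq K$. If $\pi'$ is its specialisation at a $k$-point of $\Spec A$, then $\delta_{\pi'}(M)\geq\delta_\pi(K\otimes M)$ for every $G$-module $M$. If $\pi$ is semistable, then so is some specialisation.
\end{lemma}

\begin{proof}
In each degree, the dimension of $\ker\theta/\im\theta^{p-1}$ can only increase under specialisation. The top degree of this space lies between $t$ and $t+1$. So specialisation lowers $t(M^{\otimes N})$ by at most $1$, which gives the first statement.

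For each type of parabolic subgroup $P$, the locus in $G/P\times\Spec A$ fixed by $\psi$ and $\gamma$ is closed. The numbers $\langle\lambda,\gamma\rangle$ are the degrees of the fibres of equivariant line bundles, so they are locally constant on this locus. As $G/P$ is complete, the points of $\Spec A$ at which semistability fails form a closed set. If $\pi$ is semistable, this set does not contain the generic point.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

By Lemmas~\ref{blocks}(3) and~\ref{upper}, it is enough to find, for each $M\neq0$, a semistable pair $\pi$ with $\delta_\pi(M)\geq\gfd(M)$. Let $d$ be the top degree of the minimal complex of $M$, so that $d\geq\gfd(M)$. We shall find $\pi$ with $\delta_\pi(M)\geq d$, which also shows that $d=\gfd(M)$. If $d=0$ we take the trivial pair, so assume that $d\geq1$. There are two steps. The first produces a one-parameter subgroup, and the second replaces it by a semistable limit.

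\medskip
\noindent1.) Take $Q$, $z$ and $r$ from Lemma~\ref{nonnilpotent}. Put
$$Y=(Q^*\otimes M)^{\otimes2},\qquad m=2d,\qquad\xi=z^{\otimes2}\in H^m(G,Y).$$
Let $\Omega$ be the syzygy functor for $G_r$, and let $L_N=\Omega^{-Nm}(Y^{\otimes N})$, with $L_0=k$. Choose $G_r$-maps $L_N\to L_{N+1}$ representing $1\otimes\xi$ in the stable category, and let $L$ be their direct limit.

The module $L$, which may be infinite dimensional, is not projective. If it were, the map $k\to L$ would extend to the injective hull of $k$. That hull is finite dimensional, so the same would be true of $k\to L_N$ for some $N\geq1$. Then $\xi^{\otimes N}$ would vanish on $G_r$, contrary to Lemma~\ref{nonnilpotent}.

We now use Pevtsova's detection theorem \cite{Pevtsova} (see also \cite[\S5]{BIKP}). It states that, for a non-projective $G_r$-module $L$ of any dimension, there are a field extension $K$ of $k$ and a non-trivial homomorphism $\psi:\Ga r\to G_r$ over $K$ such that $K\otimes L$ is not free over $K[\theta]/(\theta^p)$. We take $K$ to be algebraically closed, and extend scalars to $K$ without changing notation.

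Some element of $L$ is killed by $\theta$ and does not lie in $\theta^{p-1}L$. It comes from an element of some $L_{N_0}$ which is killed by $\theta$. So none of the maps $L_{N_0}\to L_{N_0+N}$ factors through a free $\Lambda$-module. Since $\psi$ is non-trivial, $\Dist(G_r)$ is free over $\Lambda$, and restriction to $\Lambda$ commutes with $\Omega$ up to free summands. Hence for every $N\geq1$ the class
$$1\otimes\xi^{\otimes N}\in\Ext_G^{Nm}\big(Y^{\otimes N_0},Y^{\otimes(N_0+N)}\big)$$
has non-zero restriction to $\Lambda$.

\medskip
\noindent2.) Let $\pi$ be any limit of $\psi$. By Lemma~\ref{lower} the numbers $t_\pi(Y^{\otimes(N_0+N)})-Nm$ are bounded below. So $\delta_\pi(Y)\geq m$, that is, $\delta_\pi(Q^*)+\delta_\pi(M)\geq d$. If $\pi$ is semistable then $\delta_\pi(Q^*)\leq0$ by Lemma~\ref{upper}. Therefore
\begin{equation}\label{anylimit}
\delta_\pi(M)\geq d\qquad\text{for every semistable limit $\pi$ of $\psi$}.
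\end{equation}
Such a limit exists by Lemma~\ref{optimal}, and Lemma~\ref{special} replaces it by a semistable pair over $k$ satisfying the same inequality.\qed

\section{Reduction to $SL_2$}

In this section we make the pairs explicit in the following two cases.
\begin{enumerate}
\item[(a)] $G=GL_n$, the prime $p$ is arbitrary, and $V$ is the natural module.
\item[(b)] $G$ is simple and simply connected with Coxeter number $h$, we have $p>4h$, and $V=\fg$ is the adjoint module.
\end{enumerate}
Call a homomorphism $\varphi:SL_2^m\to G$ \emph{restricted} if the pullback $\varphi^*V$ is a direct sum of modules $\nabla(a_1)\boxtimes\cdots\boxtimes\nabla(a_m)$ with all $a_i<p$.

\begin{theorem}\label{reduction}
Let $M$ be a non-zero $G$-module. In both cases there is a restricted homomorphism $\varphi$ with $\gfd(\varphi^*M)\geq\gfd(M)$. In case (b), and in case (a) when $p>n/2$, we have
$$\gfd(M)=\max_{\varphi\ \mathrm{restricted}}\gfd(\varphi^*M).$$
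Under these hypotheses $M$ has a good filtration, or is tilting, if and only if every such $\varphi^*M$ has the same property.
\end{theorem}

For example, a $GL_3$-module in odd characteristic has a good filtration if and only if it has one over a root $SL_2$ and over the principal $SL_2$. In characteristic $2$ the root $SL_2$ is enough.

\subsection{Lemmas}

A pair for $SL_2^m$ is semistable exactly when all of its components are. Let $\sigma_r$ be the semistable pair for $SL_2^r$, defined on $\Ga r$, whose $l^{\text{th}}$ component has level $l$.

Write $j\preceq a$ if each base $p$ digit of $j$ is at most the corresponding digit of $a$. For $a=\sum_{l=1}^ra_lp^{r-l}$ with $0\leq a_l<p$, let $E(a)$ be the graded $\Ga r$-module obtained from $\nabla(a_1)\boxtimes\cdots\boxtimes\nabla(a_r)$ by means of $\sigma_r$. It is self-dual. It is also cyclic, with a basis $\partial_jv$ indexed by $j\preceq a$, where $\partial_jv$ has degree $(2j-a)/p^r$.

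For a graded space $X$, let $\Sigma(X)$ be the sum of the degrees of a homogeneous basis. Call a graded $\Ga r$-module $X$ \emph{balanced} if $\Sigma(X)=0$ and $\Sigma(X')\geq0$ for every graded submodule $X'$. Duals and extensions of balanced modules are balanced.

\begin{lemma}\label{digits}
Let $D$ be a finite set of non-negative integers which is closed downwards under $\preceq$ and has largest element $a$. Then the mean of $D$ is at most $a/2$.
\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Write $a=pa'+b$ with $0\leq b<p$, and put $D_i=\{j:pj+i\in D\}$ for $0\leq i<p$. These sets are closed downwards, and $D_0\supseteq D_1\supseteq\cdots$. The elements of $D_i$ are at most $a'$ if $i\leq b$, and at most $a'-1$ if $i>b$. By induction,
$$\sum_{j\in D}\Big(j-\frac a2\Big)\leq\sum_{i=0}^{b}|D_i|\Big(i-\frac b2\Big)+\sum_{i=b+1}^{p-1}|D_i|\Big(i-\frac{b+p}2\Big).$$
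In each sum on the right, the brackets increase with $i$ and add up to zero, while the $|D_i|$ weakly decrease. So both sums are at most zero.
\end{proof}

\begin{lemma}\label{boxes}
A graded $\Ga r$-module is balanced if and only if it has a filtration by graded submodules with sections of the form $E(a)$.
\end{lemma}

\begin{proof}
A graded submodule of $E(a)$ is spanned by the $\partial_jv$ with $j$ in a subset of $\{j\preceq a\}$ which is closed upwards. On such a subset the mean of each digit is at least half the corresponding digit of $a$. So $E(a)$ is balanced.

Conversely, let $X\neq0$ be balanced. If $\Sigma(X')=0$ for a proper non-zero graded submodule $X'$, then $X'$ and $X/X'$ are balanced and we use induction on the dimension. So assume that there is no such submodule. Replacing $X$ by its dual if necessary, we may suppose that its degrees lie in $[-b,b]$ and that it has a non-zero vector $v$ of degree $-b$.

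The set $D=\{j:\partial_jv\neq0\}$ is closed downwards by Lucas' theorem, and its largest element $a$ satisfies $a/p^r\leq b$. By Lemma~\ref{digits}, the submodule generated by $v$ has mean degree at most $a/p^r-b\leq0$. Hence this submodule is $X$, and $b=a/p^r$. It follows that $E(a)$ is a graded quotient of $X$. The kernel has $\Sigma=0$, so it is zero.
\end{proof}

For case (b) we recall some standard facts from \cite[\S\S5.3--5.5]{Carter}. A non-zero nilpotent $e\in\fg$ satisfies $(\ad e)^{2h-1}=0$ and belongs to an $\mathfrak{sl}_2$-triple. An $\mathfrak{sl}_2$-module on which $e^{p-1}=f^{p-1}=0$ is a direct sum of modules $\nabla(a)$ with $a\leq p-2$.

Since $p>4h$, the maps $\exp(x\ad e)$ are automorphisms of $\fg$, so they lie in the adjoint group $G_{\mathrm{ad}}$ \cite{Steinberg}. The isogeny $G\to G_{\mathrm{ad}}$ is an isomorphism on Frobenius kernels, and homomorphisms from $SL_2^m$ lift along it. We may therefore construct them in $G_{\mathrm{ad}}$.

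\begin{lemma}\label{push}
In case (b), a restricted homomorphism $\varphi:SL_2^m\to G$ sends semistable pairs to semistable pairs.
\end{lemma}

\begin{proof}
The bound on $\ad e$ shows that all the $a_i$ occurring in $\varphi^*\fg$ are at most $2h-2$. As $4h-4<p$, the homomorphism remains restricted if two factors are replaced by their diagonal, and this process can be repeated. Up to conjugacy, a semistable pair for $SL_2^m$ is $\iota\circ\sigma_r$, where each component of $\iota:SL_2^r\to SL_2^m$ is either a projection or trivial. We have just seen that $\varphi\circ\iota$ is restricted. So at the image pair $(\psi,\gamma)$, the module $\fg$ is a sum of modules $E(a)$ and is balanced.

Take $P$, $\lambda$ and $\lambda^\sharp$ as in the proof of Lemma~\ref{optimal}, using the inner product $(\mu,\nu)=\sum_\alpha\langle\alpha,\mu\rangle\langle\alpha,\nu\rangle$, summed over all roots. Scale $\lambda$ so that $\lambda^\sharp$ is integral, and let $\fg_i$ be its weight spaces. Each $\fg_{\geq i}$ is $P$-stable, and $\Sigma(\fg)=0$. Hence
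$$\langle\lambda,\gamma\rangle=\sum_{i\in\mathbb Z}i\,\Sigma(\fg_i)=\sum_{i\in\mathbb Z}\Sigma(\fg_{\geq i})\geq0,$$
as required.
\end{proof}

\begin{lemma}\label{triples}
In case (b), every homomorphism $\psi:\Ga r\to G$ has a limit of the form $\varphi\circ\sigma_r$ with $\varphi$ restricted.
\end{lemma}

\begin{proof}
We first adapt the Jacobson--Morozov argument. Let $SL_2^l\to G$ be restricted, let $\fc\subseteq\fg$ be its fixed subalgebra, and let $e\in\fc$ be nilpotent. We claim that the homomorphism extends to a restricted homomorphism from $SL_2^{l+1}$ whose last factor has raising operator $e$. If $e=0$ we let this factor act trivially.

Otherwise choose a triple in $\fg$ containing $e$. The projection $\fg\to\fc$ onto the trivial isotypic component commutes with $\ad e$. It therefore gives $y,f\in\fc$ with $[e,f]=y$ and $[y,e]=2e$. As operators on $\fg$ these satisfy $[e^{j+1},f]=(j+1)(y-j)e^j$. So for $j\leq2h-2$, the operator $y$ acts by $j$ on $(\ker e\cap\im e^j)/(\ker e\cap\im e^{j+1})$. Hence $\ad y+2$ is invertible on $\fc\cap\ker\ad e$. This space contains $[y,f]+2f$, so we may alter $f$ by one of its elements to obtain $[y,f]=-2f$.

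The same calculation shows that the eigenvalues of $y$ on $\fg$ are residues of integers of absolute value at most $2h-2$. These do not exhaust $\mathbb F_p$, so $\ad f$ is nilpotent. By the facts recalled above, the triple integrates to an action of $SL_2$ on $\fg$, generated by $\exp(x\ad e)$ and $\exp(x\ad f)$. This action commutes with $SL_2^l$ and proves the claim.

By \cite[Proposition~1.2]{SFB1}, the action of $\psi$ on $\fg$ has the form $\prod_{l=1}^r\exp(x^{p^{r-l}}B_l)$, with commuting operators satisfying $B_l^p=0$. Differentiating gives $B_r\in\ad\fg$. Dividing by $\exp(xB_r)$ and using induction on $r$, we find that $B_l=\ad e_l$ for commuting nilpotent elements $e_1,\ldots,e_r\in\fg$.

Apply the claim to $e_1$, and let $\gamma_1$ be the coroot of the resulting $SL_2$. The other $e_l$ commute with $e_1$, so they involve only non-negative $\gamma_1$-weights. Their components of weight zero are commuting nilpotent elements of the fixed subalgebra. Apply the claim to the weight zero component of $e_2$, and continue in this way.

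We obtain a restricted $\varphi:SL_2^r\to G$, with raising operators $e'_l$ and coroots $\gamma_l$. Each $e_l-e'_l$ is a sum of weight vectors for $(\gamma_1,\ldots,\gamma_r)$ whose first non-zero weight is positive and occurs in some position $j<l$. For $\gamma=\sum_lp^{-l}\gamma_l$, the element $e'_l$ has degree $2p^{-l}$, while such a weight vector has degree at least
$$p^{-j}\Big(1-\frac{2h-2}{p-1}\Big)>\frac{p^{-j}}2>2p^{-l}.$$
So $\gamma$ is admissible for $\psi$, and the limit is $\varphi\circ\sigma_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{reduction}}

We treat the two cases in turn.

\medskip
\noindent(a) By Theorem~\ref{main} there is a semistable pair $\pi$ with $\delta_\pi(M)=\gfd(M)$. The stabiliser of a subspace $V'\subseteq V$ is parabolic, and $\det V'$ is a dominant character of it. The characters $\det^{\pm1}$ of $G$ are dominant too. So $V$ is balanced, and by Lemma~\ref{boxes} it has a filtration with sections $E(a)$.

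The direct sum of these sections defines a pair $\varphi\circ\sigma_r$ with $\varphi$ restricted. Conjugating $\pi$ by a cocharacter which splits the filtration and respects the grading, we obtain $\varphi\circ\sigma_r$ as a specialisation of a conjugate of $\pi$. Lemmas~\ref{special} and~\ref{upper} now give
$$\gfd(M)=\delta_\pi(M)\leq\delta_{\sigma_r}(\varphi^*M)\leq\gfd(\varphi^*M).$$

Suppose that $p>n/2$, and let $\varphi$ be any restricted homomorphism. For $i\leq n/2$ the exterior power $\bigwedge^iV$ is a summand of $V^{\otimes i}$, so its pullback is tilting. The pullbacks of the other exterior powers are the duals of these. Every indecomposable tilting module for $GL_n$ is a summand of a tensor product of exterior powers of $V$ and a power of the determinant \cite{Donkin}. So $\varphi^*$ preserves tilting modules. We saw in Section~\ref{proof} that the minimal complex of $M$ ends in degree $\gfd(M)$, and pulling it back gives $\gfd(\varphi^*M)\leq\gfd(M)$.

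\medskip
\noindent(b) Theorem~\ref{main} and Lemma~\ref{push} give $\gfd(\varphi^*M)\leq\gfd(M)$ for every restricted $\varphi$. For the other inequality we may assume that $\gfd(M)\geq1$. Let $\psi$ be the homomorphism over $K$ found in Section~\ref{proof}. By Lemmas~\ref{triples} and~\ref{push} it has a semistable limit $\varphi\circ\sigma_r$ with $\varphi$ restricted. By \eqref{anylimit} we have $\delta_{\varphi\circ\sigma_r}(M)\geq\gfd(M)$.

Both $\varphi$ and a decomposition of $\varphi^*\fg$ into simple modules are defined over a finitely generated $k$-subalgebra of $K$. Specialising gives a restricted homomorphism $\varphi'$ over $k$. Lemmas~\ref{special} and~\ref{upper} then give $\gfd(M)\leq\delta_{\sigma_r}(\varphi'^*M)\leq\gfd(\varphi'^*M)$.\qed

\end{document}
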